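\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof}\quad}{\hfill$\Box$\medskip}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Large Deviations and Small Time Asymptotics for the\\ Two-parameter Poisson-Dirichlet Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-parameter Poisson-Dirichlet distribution is the equilibrium of Petrov's diffusion, which for $\alpha=0$ is the infinitely-many-neutral-alleles model. We prove a sample path large deviation principle for this diffusion, with an explicit rate function. One theorem covers large $\theta$, small $(\alpha,\theta)$ and small time, and it extends to models with selection. The known equilibrium rate functions are its quasi-potentials. We also determine the exponential order of the transition density in small time at every pair of points, and find exactly where Varadhan's formula holds. For $\alpha>0$ the correction to the formula depends explicitly on $\alpha$. For $\alpha=0$ there is a phase transition governed by the tails of the allele frequencies.
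\end{abstract}

\noindent{\bf Key words:} two-parameter Poisson-Dirichlet distribution, infinitely-many-alleles diffusion, sample path large deviations, energy ladder, transition density, Varadhan's formula.

\medskip
\noindent{\bf AMS subject classifications:} Primary: 60F10; Secondary: 60J35, 60J60, 92D10.

\section{Introduction}

Fix $0\le\alpha<1$ and $\theta>-\alpha$. Break a stick of length one by removing, at step $k$, an independent $Beta(1-\alpha,\theta+k\alpha)$ fraction of what remains. Arranged in decreasing order, the pieces follow the two-parameter Poisson-Dirichlet distribution $\Pi_{\alpha,\theta}$ of Pitman and Yor \cite{PY}. We regard it as a law on
\[
\nabla=\Big\{x=(x_1,x_2,\ldots):\ x_1\ge x_2\ge\cdots\ge0,\ \sum_{i\ge1}x_i\le1\Big\},
\]
which is compact for the metric $\|x-y\|=\sup_{i\ge1}|x_i-y_i|$. The $x_i$ are allele frequencies. The \emph{dust} and the \emph{homozygosities} of $x$ are
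\[
x_0=1-\sum_{i\ge1}x_i,\qquad H_m(x)=\sum_{i\ge1}x_i^m,\quad m\ge2 .
\]
The \emph{richness} $r(x)$ is the number of positive frequencies if $x_0=0$, and is $\infty$ if $x_0>0$.

The law $\Pi_{\alpha,\theta}$ is the reversible distribution of the diffusion $X$ on $\nabla$ with generator
\begin{equation}\label{gen}
\LL=\frac12\sum_{i,j\ge1}x_i(\delta_{ij}-x_j)\partial_i\partial_j-\frac12\sum_{i\ge1}(\theta x_i+\alpha)\partial_i .
\end{equation}
It was constructed by Ethier and Kurtz \cite{EK} for $\alpha=0$ and by Petrov \cite{Pe} in general. See \cite{FS,FRSW,FS26} for other constructions and related models.

The large deviations of the equilibrium are well understood. As $\theta\to\infty$, a large deviation principle (LDP) holds with rate function $-\log x_0$, whatever the value of $\alpha$ \cite{DF06,F07}. As the parameters tend to zero, the rate function is the ``energy ladder'' $r(x)-1$. This is due to Feng \cite{F09} for $\alpha=0$ and to Feng and Gao \cite{FG} for two parameters; the latter paper also treats moderate deviations. These results say how unlikely a configuration is. They do not say how the population reaches it, or how long this takes.

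For $\alpha=0$ such questions were studied for the labelled Fleming-Viot process by Dawson and Feng \cite{DF98,DF01} and by Feng and Xiong \cite{FX}. Its small time behavior is treated in \cite{Sch,XZ}. These results do not transfer to $X$, since ranking the atoms of a measure is not weakly continuous. Moreover, for large $\theta$ the equilibrium concentrates at $x=0$, where all diffusion coefficients vanish. Every visible allele must first be created out of the dust.

Our first result, Theorem~\ref{main}, is an LDP for the path $t\mapsto X(\ep t)$ as $\ep\to0$, when $\ep\theta\to b$ and $-\ep\log(\theta+\alpha)\to c$. The rate function is
\begin{equation}\label{rate}
\frac12\int_0^T\sum_{i\ge0}\frac{(\dot\ph_i-\beta_i(\ph))^2}{\ph_i}\,dt
+c\Big(\sup_{t\le T}r(\ph(t))-r(\ph(0))\Big),
\end{equation}
where $\beta_i(x)=-bx_i/2$ for $i\ge1$ and $\beta_0(x)=b(1-x_0)/2$. The cases $(b,c)=(1,0)$, $(0,1)$ and $(0,0)$ are the limits of large mutation, small parameters and small time. The first has quasi-potential $-\log x_0$, and the second produces the energy ladder. The last term in \eqref{rate} is not additive in time: an allele that has dropped out of sight can return without being paid for again. To our knowledge, no sample path LDP for $X$ was previously available, even for $\alpha=0$.

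Our second result concerns the density $p(t,x,y)$ of $X(t)$ with respect to $\Pi_{\alpha,\theta}$. Series for it were obtained in \cite{Et,FSWX,Zh,GRSZ}, and an upper bound on its supremum in \cite{FSWX}. The distance associated with \eqref{rate} is
\begin{equation}\label{dist}
d(x,y)=2\arccos\sum_{i\ge0}\sqrt{x_iy_i},
\end{equation}
the ranked form of the metric in Schied \cite{Sch}. Varadhan's formula \cite{Va} would assert that $t\log p(t,x,y)\to-d(x,y)^2/2$. In infinite dimensions, the general theorem of Hino and Ram\'\i rez \cite{HR} gives such a formula only after integration over sets of positive measure. Pointwise versions are known in special settings such as infinite dimensional tori \cite{BS}. We show in Theorem~\ref{heat} that for $\alpha>0$ and all $x,y\in\nabla$,
\begin{equation}\label{introheat}
\lim_{t\to0}t\log p(t,x,y)=-2\arccos^2\Big(\sum_{i\ge1}\sqrt{x_iy_i}+\sqrt{\frac{x_0y_0}{\alpha}}\Big),
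\end{equation}
with the right side continued analytically when the argument exceeds one. Thus Varadhan's formula holds if and only if $x_0y_0=0$, and $\alpha$, which is absent from \eqref{rate}, reappears in the density. For $\alpha=0$ we also obtain a necessary and sufficient condition. If $x_n\asymp n^{-a}$, $y_n\asymp n^{-a'}$ and there is no dust, it reads $a+a'>3$.

Section 2 collects the distributional facts that we use. The sample path LDP is proved in Section 3. Section 4 derives quasi-potentials, the waiting time for a dominant allele, and the LDP with selection. Section 5 deals with the transition density.

\section{Transition Distributions}

Let $\mathcal A$ be the algebra generated by $1,H_2,H_3,\ldots$. It separates the points of $\nabla$. On $\mathcal A$, the operator \eqref{gen} is evaluated at points with $x_0=0$ and extended by continuity. With $H_1=1$, this gives
\begin{equation}\label{LH}
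\LL H_m=\tfrac m2\big[(m-1-\alpha)H_{m-1}-(m-1+\theta)H_m\big]
\end{equation}
and $\LL(FG)=F\LL G+G\LL F+\Gamma(F,G)$, where
\[
\Gamma(F,G)=\sum_{i\ge1}x_i\,\partial_iF\,\partial_iG-\Big(\sum_{i\ge1}x_i\partial_iF\Big)\Big(\sum_{i\ge1}x_i\partial_iG\Big).
\]
By \cite{Pe}, the closure of $\LL$ generates a Feller process $X$ on $\nabla$ with continuous paths. Hence, for $F\in\mathcal A$, the process $F(X(t))-\int_0^t\LL F(X(s))ds$ is a continuous martingale with bracket $\int_0^t\Gamma(F,F)(X(s))ds$.

In a \emph{sample} from $x$, individuals receive independent labels in $\{0,1,2,\ldots\}$ with law $(x_0,x_1,\ldots)$. Those with the same nonzero label form a block, and each individual with label $0$ is a block by itself. For a partition $\eta=(\eta_1\ge\cdots\ge\eta_K)$ of $n$, let $P_\eta(x)$ be the probability that a sample of size $n$ has block sizes $\eta$. Then $P_\eta\in\mathcal A$. Put $\pi(\eta)=\int P_\eta\,d\Pi_{\alpha,\theta}$, and let
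\[
\Pi_{\alpha,\theta}(dy\,|\,\eta)=P_\eta(y)\,\Pi_{\alpha,\theta}(dy)/\pi(\eta)
\]
be the posterior law. We write $g(\eta)$ for the number of distinct orderings of the parts of $\eta$, and $(a)_j=a(a+1)\cdots(a+j-1)$.

The next result is from \cite{Pi95,Pi96}.

\begin{Prop}{\rm (Pitman).}\label{post}
We have
\begin{equation}\label{EP}
\pi(\eta)=g(\eta)\,\frac{n!}{K!}\,\frac{\prod_{i=1}^{K-1}(\theta+i\alpha)}{(\theta+1)_{n-1}}\prod_{l=1}^K\frac{(1-\alpha)_{\eta_l-1}}{\eta_l!}.
\end{equation}
Given $\eta$, a further individual starts a new block with probability $(\theta+K\alpha)/(\theta+n)$. The law $\Pi_{\alpha,\theta}(\cdot\,|\,\eta)$ is that of the ranked values of $W_1,\ldots,W_K,W_*Q_1,W_*Q_2,\ldots$, where
\[
(W_1,\ldots,W_K,W_*)\sim Dirichlet(\eta_1-\alpha,\ldots,\eta_K-\alpha,\theta+K\alpha)
\]
and $Q\sim\Pi_{\alpha,\theta+K\alpha}$ are independent.
\end{Prop}

Let $\lambda_n=n(n-1+\theta)/2$ for $n\ge2$, and $\lambda_1=0$. Let $M$ be the death process that starts from infinity and jumps from $n$ to $n-1$ at rate $\lambda_n$. It reaches $n$ at a time $T_n$ which is a sum of independent exponential variables with rates $\lambda_j$, $j>n$. The following formula is due to Ethier \cite{Et} for $\alpha=0$ and to Zhou \cite{Zh} in general; see also \cite{GRSZ}.

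\begin{Prop}{\rm (Ethier, Zhou).}\label{trans}
Given $X(0)=x\in\nabla$, the law of $X(t)$ is
\[
\sum_{n\ge1}\PP(M_t=n)\sum_{\eta\vdash n}P_\eta(x)\,\Pi_{\alpha,\theta}(\cdot\,|\,\eta).
\]
Its density with respect to $\Pi_{\alpha,\theta}$ is the continuous function
\begin{equation}\label{dens}
p(t,x,y)=\sum_{n\ge1}\PP(M_t=n)\,q_n(x,y),\qquad q_n(x,y)=\sum_{\eta\vdash n}\frac{P_\eta(x)P_\eta(y)}{\pi(\eta)} .
\end{equation}
\end{Prop}

A special role is played by $D_n(x)=P_{1^n}(x)$, the probability that $n$ individuals lie in $n$ different blocks. Note that $D_n(x)>0$ if and only if $r(x)\ge n$. The action of $\LL$ on sampling probabilities \cite{Pe,GRSZ} gives
\begin{equation}\label{LD}
\LL D_n=\tfrac n2\big(\theta+(n-1)\alpha\big)D_{n-1}-\lambda_nD_n,\qquad n\ge2 .
\end{equation}
On the dense set $\{x_0=0\}$, the function $D_n$ is a homogeneous polynomial of degree $n$ with nonnegative coefficients, and $\Gamma$ may be computed from this form. Euler's identity and continuity then give, for $F\in\mathcal A$,
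\begin{equation}\label{GD}
|\Gamma(F,D_n)|\le 2n\,\sup_{x,i}|\partial_iF(x)|\;D_n .
\end{equation}

\section{Large Deviations for the Poisson-Dirichlet Diffusion}

Let $\ep\to0$ along a sequence, and let $\alpha$ and $\theta$ depend on $\ep$ in such a way that
\begin{equation}\label{regime}
\ep\theta\to b\in[0,\infty),\qquad -\ep\log(\theta+\alpha)\to c\in[0,\infty),\qquad \ep\log(1-\alpha)\to0 .
\end{equation}
Put $Y(t)=X(\ep t)$ for $0\le t\le T$, and suppose that $Y(0)=x^\ep\to x$. When $c>0$ we assume in addition that
\begin{equation}\label{extra}
\theta\ge0,\qquad r(x^\ep)=r(x)<\infty ;
\end{equation}
in that case $b=0$. The space $\mathcal C=C([0,T],\nabla)$ carries the uniform metric $\|\cdot\|_T$. An LDP with speed $\ep$ concerns the limits of $\ep\log\PP$. General facts about LDPs are taken from \cite{DZ}.

We identify $x\in\nabla$ with the probability vector $(x_0,x_1,\ldots)$ and write $e_0=(1,0,0,\ldots)$ for the pure dust. Then $\beta(x)=\frac b2(e_0-x)$. Set
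\[
L(x,v)=\frac12\sum_{i\ge0}\frac{(v_i-\beta_i(x))^2}{x_i},
\]
with $0/0=0$ and $a/0=\infty$ for $a>0$. Let $S(\ph)=\int_0^TL(\ph,\dot\ph)dt$ if $\ph$ is absolutely continuous as a path in $\ell^1$, and $S(\ph)=\infty$ otherwise. Finally let
\[
I(\ph)=S(\ph)+c\Big(\sup_{t\le T}r(\ph(t))-r(x)\Big)\quad\text{if }\ph(0)=x,
\]
and $I(\ph)=\infty$ if $\ph(0)\ne x$. The second term is omitted when $c=0$.

The LDP will be obtained from five lemmas. The upper bound uses exponential martingales, as is usual (cf.\ \cite{DF98}), together with \eqref{LD}. The lower bound rests on Proposition~\ref{trans}. Write $\osc(\ph,h)=\sup_{|t-s|\le h}\|\ph(t)-\ph(s)\|$.

\begin{lemma}\label{tight}
For every $\delta>0$,
\[
\lim_{h\to0}\limsup_{\ep\to0}\ep\log\PP(\osc(Y,h)>\delta)=-\infty .
\]
In particular, the laws of $Y$ are exponentially tight in $\mathcal C$.
\end{lemma}

\begin{proof}
By compactness there are $m_0$ and $\delta'>0$ such that $\|y-y'\|>\delta$ implies $|H_m(y)-H_m(y')|>\delta'$ for some $2\le m\le m_0$. By \eqref{LH}, the drift $\ep\LL H_m$ of $H_m(Y)$ is bounded uniformly in $\ep$, and its bracket grows at rate at most $\ep m^2$. Apply the exponential martingale inequality on each of $\lceil T/h\rceil$ intervals of length $h$. For small $h$ this bounds the probability by $Ch^{-1}e^{-1/(C\ep h)}$, with $C$ independent of $\ep$ and $h$. Exponential tightness follows from the Arzel\`a-Ascoli theorem.
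\end{proof}

A \emph{control} $\xi$ consists of times $0=t_0<\cdots<t_N=T$ and continuous functions $\xi_1,\ldots,\xi_N$ on $[0,1]$ that vanish at $0$. Put $F_j(y)=\sum_{i\ge1}\int_0^{y_i}\xi_j(a)da$ and
\begin{align*}
\mathcal H(y,\xi_j)&=-\frac b2\sum_{i\ge1}y_i\xi_j(y_i)+\frac12\sum_{i\ge1}y_i\xi_j(y_i)^2-\frac12\Big(\sum_{i\ge1}y_i\xi_j(y_i)\Big)^2,\\
\Lambda_\xi(\ph)&=\sum_{j=1}^N\Big[F_j(\ph(t_j))-F_j(\ph(t_{j-1}))-\int_{t_{j-1}}^{t_j}\mathcal H(\ph(t),\xi_j)\,dt\Big].
\end{align*}

\begin{lemma}\label{var}
For every $\ph\in\mathcal C$, the supremum $\Lambda^*$ of $\Lambda_\xi(\ph)$ over controls with polynomial $\xi_j$ is at least $S(\ph)$.
\end{lemma}

\begin{proof}
We may assume $\Lambda^*<\infty$. Since $\Lambda_\xi(\ph)$ is continuous in the $\xi_j$ for the uniform norm, $\Lambda^*$ is also the supremum over all controls.

Let $N_y(a)=\#\{i\ge1:y_i>a\}$. Then
\[
F_j(y)-F_j(y')=\int_0^1\xi_j\,(N_y-N_{y'})\,da,\qquad \int_0^1|N_y-N_{y'}|\,da=\sum_{i\ge1}|y_i-y_i'| ,
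\]
the second identity because both sequences are ordered. Take disjoint intervals $(s_j,s_j')$. Optimize over $|\xi_j|\le\lambda$ on these intervals, and use the zero function elsewhere. This gives
\[
\lambda\sum_j\sum_{i\ge1}|\ph_i(s_j')-\ph_i(s_j)|\le\Lambda^*+\frac{b\lambda+\lambda^2}2\sum_j(s_j'-s_j)\qquad\text{for all }\lambda>0 .
\]
Hence $\ph$ is absolutely continuous in $\ell^1$. It is therefore differentiable in $\ell^1$ almost everywhere, and it is the integral of its derivative.

Let $v=\dot\ph(t)-\beta(\ph(t))$ and $y=\ph(t)$, so that $\sum_{i\ge0}v_i=0$. For a continuous $f$ with $f(0)=0$ put
\[
G(t,f)=\sum_{i\ge1}f(y_i)v_i-\frac12\sum_{i\ge1}y_if(y_i)^2+\frac12\Big(\sum_{i\ge1}y_if(y_i)\Big)^2 .
\]
Then $\Lambda_\xi(\ph)=\sum_j\int_{t_{j-1}}^{t_j}G(t,\xi_j)dt$. Take a dense sequence $f_1=0,f_2,\ldots$ of such functions. Approximating measurable sets by finite unions of intervals, we get $\Lambda^*\ge\int_0^T\max_{l\le n}G(t,f_l)dt$ for each $n$. By monotone convergence, $\Lambda^*\ge\int_0^T\sup_fG(t,f)dt$.

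Fix an interior point $t$ of differentiability. The functions $\ph_i$ and $\ph_i-\ph_{i+1}$ are nonnegative. Hence, for $i,j\ge1$, we have $v_i=0$ if $y_i=0$, and $v_i=v_j$ if $y_i=y_j$. In particular $L(y,\dot\ph(t))=0$ if $y_1=0$. Otherwise choose $k\ge1$ with $y_k>y_{k+1}$, and put $y_*=1-\sum_{i=1}^ky_i$ and $v_*=-\sum_{i=1}^kv_i$. For any real $\lambda$ there is an admissible $f$ with $f=0$ on $[0,y_{k+1}]$ and $f(y_i)=v_i/y_i-\lambda$ for $1\le i\le k$. Take $\lambda=v_*/y_*$ if $y_*>0$, and optimize over $\lambda$ if $y_*=0$. In both cases
\[
\sup_fG(t,f)\ge\frac12\sum_{i=1}^k\frac{v_i^2}{y_i}+\frac{v_*^2}{2y_*}.
\]
Let $k$ increase to the number of positive frequencies of $y$. Then $(v_*,y_*)\to(v_0,y_0)$, and lower semicontinuity gives $\sup_fG(t,f)\ge L(y,\dot\ph(t))$.
\end{proof}

\begin{lemma}\label{upper}
For every $\ph\in\mathcal C$,
\[
\lim_{\delta\to0}\limsup_{\ep\to0}\ep\log\PP(\|Y-\ph\|_T<\delta)\le-I(\ph).
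\]
\end{lemma}

\begin{proof}
This is clear if $\ph(0)\ne x$. Fix a polynomial control. Then $F_j\in\mathcal A$, and $\Lambda_\xi$ is continuous on $\mathcal C$. Let $U$ be the martingale whose increments on $[t_{j-1},t_j]$ are those of $F_j(Y(t))-\int_0^t\ep\LL F_j(Y(s))ds$. Define a probability measure by
\[
d\widetilde\PP=\exp\Big(\frac{U_T}\ep-\frac{\langle U\rangle_T}{2\ep^2}\Big)d\PP .
\]
By \eqref{LH}, the density equals $\exp\{(\Lambda_\xi(Y)+o(1))/\ep\}$, with $o(1)$ uniform in the path. So, for the ball $B$ of radius $\delta$ about $\ph$,
\begin{equation}\label{tilt}
\PP(Y\in B)\le\exp\Big\{-\frac1\ep\Big(\inf_B\Lambda_\xi-o(1)\Big)\Big\}\,\widetilde\PP(Y\in B).
\end{equation}
If $c=0$, bound the last factor by one and use Lemma~\ref{var}.

Let $c>0$. Under $\widetilde\PP$, the drift of $D_n(Y)$ on $[t_{j-1},t_j]$ is $\ep\LL D_n+\Gamma(F_j,D_n)$. By \eqref{LD}, \eqref{GD} and $\theta\ge0$, it is at most
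\[
C_n\big[(\theta+\alpha)D_{n-1}+D_n\big].
\]
Also $D_n(x^\ep)=0$ for $n>r(x)$. Gronwall's inequality and induction on $n$ give
\[
\sup_{t\le T}\widetilde\EE\,D_n(Y(t))\le C_n'(\theta+\alpha)^{n-r(x)},\qquad n\ge r(x).
\]
Suppose that $r(x)\le n\le\sup_tr(\ph(t))$. Then $D_n(\ph(t))>0$ for some $t$, so for small $\delta$ the variable $D_n(Y(t))$ is bounded below on $\{Y\in B\}$. By Markov's inequality,
\[
\limsup_{\ep\to0}\ep\log\widetilde\PP(Y\in B)\le-c(n-r(x)).
\]
Insert this in \eqref{tilt}, let $\delta\to0$, and optimize over $n$ and $\xi$.
\end{proof}

For the lower bound, fix $k\ge1$. Let $J=\{0,1,\ldots,k\}$ if $c=0$, and $J=\{1,\ldots,k\}$ if $c>0$. Call $y\in\nabla$ \emph{regular} if $\{i\ge0:y_i>0\}=J$. Write $\KL(z|y)=\sum_iz_i\log(z_i/y_i)$. For $h>0$ put
\[
\mu=\mu(h)=\frac b{e^{bh/2}-1},\qquad \rho=\rho(h)=\frac b{\mu+b}=1-e^{-bh/2},
\]
where $\mu=2/h$ if $b=0$. In the next lemma $x$ is any point of $\nabla$, and $\PP_{x'}$ refers to the process started at $x'$.

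\begin{lemma}\label{step}
Let $y$ be regular, and let $z$ be a probability vector with support $\{i\in J:x_i>0\}$. Put $w=(1-\rho)z+\rho e_0$ and $l=\#\{1\le i\le k:x_i=0\}$. Then for every $\delta>0$,
\[
\lim_{\delta'\to0}\liminf_{\ep\to0}\ep\log\inf_{\|x'-x\|<\delta'}\PP_{x'}(\|Y(h)-y\|<\delta)\ge-\mu\KL(z|x)-(\mu+b)\KL(w|y)-cl .
\]
\end{lemma}

\begin{proof}
By a diagonal argument it suffices to consider an arbitrary sequence of starting points $x'\to x$. We follow the three layers of Proposition~\ref{trans}.

\emph{The death process.} For $n=\lfloor v/\ep\rfloor$, the mean of $T_n/\ep$ tends to $\int_v^\infty\frac{2\,du}{u(u+b)}$ and its variance is $O(\ep)$. The integral equals $h$ when $v=\mu$. Hence $\ep M_{\ep h}\to\mu$ in probability. It is thus enough to prove the bound conditionally on $M_{\ep h}=n$, for an arbitrary sequence $n$ with $\ep n\to\mu$.

\emph{The sample.} Let $j=k-l$. Choose $k_\ep\to\infty$ so slowly that the set of labels $\Delta=\{0\}\cup\{i>k_\ep\}$ has $x'$-mass tending to $x_0$. Choose integers $n_0,\ldots,n_j$ with sum $n$ and $n_i/n\to z_i$, taking $n_0=0$ if $z_0=0$. Consider the event that $n_i$ individuals have label $i$, for $1\le i\le j$, and that $n_0$ have labels in $\Delta$. By Stirling's formula, its probability is $\exp\{-(\mu\KL(z|x)+o(1))/\ep\}$.

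If $z_0>0$, two individuals with labels in $\Delta$ share a block with probability tending to zero, because $x'_i\le1/k_\ep$ for $i>k_\ep$. So, with conditional probability tending to one, the block sizes $\eta'_i$ of these $n_0$ individuals satisfy $\sum_i(\eta_i')^2=o(n_0^2)$. Fix a partition $\eta$ arising in this way.

\emph{The posterior.} Let $\eta^+$ be $\eta$ with $l+m$ additional singletons. Here $m=0$ if $c>0$, while $m\to\infty$ slowly if $c=0$. Conditioning on the next $l+m$ individuals, we get from Proposition~\ref{post} that
\[
\Pi_{\alpha,\theta}(\cdot\,|\,\eta)\ge\Big(\frac{\theta+\alpha}{\theta+n+l+m}\Big)^{l+m}\Pi_{\alpha,\theta}(\cdot\,|\,\eta^+).
\]
By \eqref{regime}, the prefactor is $e^{-(cl+o(1))/\ep}$ if $m$ grows slowly enough.

Under $\Pi_{\alpha,\theta}(\cdot\,|\,\eta^+)$, let $W_1,\ldots,W_j$ be the frequencies attached to the $j$ large blocks. Let $W_{j+1},\ldots,W_k$ be those attached to $l$ of the new singletons, and let $W_0$ be the remaining mass. The vector $(W_0,\ldots,W_k)$ is Dirichlet with parameters
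\[
a_0=\theta+k\alpha+n_0+m,\qquad a_i=n_i-\alpha\ \ (1\le i\le j),\qquad a_i=1-\alpha\ \ (j<i\le k).
\]
Note that $\ep a_i\to(\mu+b)w_i$, and that $\ep\log a_i\to0$ for $i\in J$. We have $|\log\Gamma(a)-a\log a+a|\le C(1+|\log a|)$ for all $a>0$. So the Dirichlet law with parameters $(a_i)_{i\in J}$ gives every neighborhood of $y$ mass at least
\begin{equation}\label{dirlow}
\exp\{-((\mu+b)\KL(w|y)+o(1))/\ep\}.
\end{equation}

If $c>0$, then $W_0\to0$ in probability, and $(W_i/(1-W_0))_{i\in J}$ is independent of $W_0$ and has this Dirichlet law. If $c=0$, then $(W_i)_{i\in J}$ itself has this law. The frequencies that make up $W_0$, divided by $W_0$, then form a sequence $R$ independent of $(W_i)_{i\in J}$. Since $\int H_2\,d\Pi_{\alpha,\theta}=(1-\alpha)/(1+\theta)$, Proposition~\ref{post} gives
\[
\EE H_2(R)\le\frac{\sum_i(\eta_i')^2+m+a_0}{a_0^2}\to0 .
\]
In both cases, with probability bounded below as in \eqref{dirlow}, the frequencies $W_1,\ldots,W_k$ are within $\delta/2$ of $y_1,\ldots,y_k$ and all other frequencies are below $\delta/2$. Ranking does not increase the supremum distance, so the lemma follows.
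\end{proof}

\begin{lemma}\label{lower}
For every $\ph\in\mathcal C$ and $\delta>0$,
\[
\liminf_{\ep\to0}\ep\log\PP(\|Y-\ph\|_T<\delta)\ge-I(\ph).
\]
\end{lemma}

\begin{proof}
Assume $I(\ph)<\infty$, and fix $\zeta\in(0,1/3)$. By Lemma~\ref{tight} we can choose $h_0\in(0,T)$ with $\rho_0=\rho(h_0)<\delta/8$, $\osc(\ph,h_0)<\delta/8$ and
\begin{equation}\label{osc}
\limsup_{\ep\to0}\ep\log\PP(\osc(Y,h_0)>\delta/8)<-I(\ph)-1 .
\end{equation}

\emph{A regular path.} If $c>0$, let $k=\sup_tr(\ph(t))$. If $c=0$, let $k$ be large. Obtain $\ph^{(k)}$ from $\ph$ by adding the frequencies with index above $k$ to the dust. Let $u$ be the uniform distribution on $J$, and for small $\gamma>0$ put
\[
\chi(t)=(1-\gamma)\big[(1-\rho_0)\ph^{(k)}(t)+\rho_0e_0\big]+\gamma u .
\]
Every $\chi(t)$ is regular. The Cauchy-Schwarz inequality gives $S(\ph^{(k)})\le S(\ph)$. The function $L$ is jointly convex and $L(e_0,0)=0$. Hence
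\[
S(\chi)\le S(\ph)+\gamma TL(u,0).
\]

\emph{The first step.} Apply Lemma~\ref{step} with time $h_0$ and $y=\chi(0)$. Take $z_i=x_i/\sigma$ for $i\in J$, where $\sigma=\sum_{i\in J}x_i$. Then $\KL(z|x)=-\log\sigma$. Also $w\le y/((1-\gamma)\sigma)$ coordinatewise, so $\KL(w|y)\le-\log((1-\gamma)\sigma)$. Now $\sigma\to1$ as $k\to\infty$ if $c=0$, while $\sigma=1$ and $l=k-r(x)$ if $c>0$. We can therefore fix $k$, and then $\gamma$, so that the cost of this step is at most $I(\ph)-S(\ph)+\zeta$, and so that
\[
S(\chi)\le S(\ph)+\zeta,\qquad \|\chi-\ph\|_T<\delta/4 .
\]

\emph{The other steps.} Let $h=(T-h_0)/N$ with $N$ large. Apply Lemma~\ref{step} with time $h$, starting point $y'=\chi(jh)$ and target $y=\chi((j+1)h)$, for $0\le j<N$. Now $l=0$. Put $v=y-y'-h\beta(y')$, $z=y'+v/2$ and $|v|^2=\sum_{i\in J}v_i^2/y_i'$. The coordinates of $\chi$ in $J$ are bounded below, and $v\to0$ uniformly in $j$ as $h\to0$. Thus $z$ is admissible for small $h$. Moreover
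\[
w=z+h\beta(y')+O(h|v|+h^2),\qquad y-w=v/2+O(h|v|+h^2),
\]
and both $\mu$ and $\mu+b$ equal $(2+o(1))/h$. Expanding the two entropies to second order, we find that the cost of the step is at most
\[
(1+o(1))\frac{|v|^2}{2h}+O(h^2),
\]
uniformly in $j$. We have $v=\int_{jh}^{(j+1)h}(\dot\chi(t)-\beta(y'))dt$ and $\dot\chi\in L^2$. By the Cauchy-Schwarz inequality and the continuity of $\chi$, the sum of these costs is at most $S(\chi)+\zeta$ for small $h$. Fix such an $h\le h_0$.

Now use the Markov property, choosing the radii in Lemma~\ref{step} successively from the last step to the first. The event
\[
\|Y(h_0+jh)-\chi(jh)\|<\delta/8,\qquad 0\le j\le N,
\]
is seen to have probability at least $\exp\{-(I(\ph)+3\zeta+o(1))/\ep\}$. By \eqref{osc}, the same bound holds for its intersection with $\{\osc(Y,h_0)\le\delta/8\}$. On this intersection $\|Y-\ph\|_T<\delta$. Let $\zeta\to0$.
\end{proof}

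We can now state the main result of this section.

\begin{theorem}\label{main}
Assume \eqref{regime}, and also \eqref{extra} if $c>0$. If $X(0)=x^\ep\to x$, then the laws of $(X(\ep t))_{0\le t\le T}$ satisfy an LDP on $C([0,T],\nabla)$ with speed $\ep$ and good rate function $I$.
\end{theorem}

\begin{proof}
Lemmas~\ref{upper} and~\ref{lower} give a weak LDP with rate function $I$, by \cite[Theorem 4.1.11]{DZ}. Lemma~\ref{tight} and \cite[Lemma 1.2.18]{DZ} upgrade it to a full LDP with a good rate function.
\end{proof}

\section{Large Mutation, Small Parameters and Selection}

We first take $\ep=1/\theta$, so that $(b,c)=(1,0)$. Let $V(y)=-\log y_0$ be the equilibrium rate function of \cite{DF06,F07}.

\begin{theorem}\label{large}
Let $\theta\to\infty$ with $\log(1-\alpha)=o(\theta)$.

{\rm(i)} For every $y\in\nabla$, $\ \inf\{S(\ph):T>0,\ \ph(0)=e_0,\ \ph(T)=y\}=V(y)$.

{\rm(ii)} Let $X(0)=x$ with $x_1<a<1$, and let $\tau_a$ be the first time at which some allele has frequency at least $a$. Then $\theta^{-1}\log\tau_a\to-\log(1-a)$ in probability.
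\end{theorem}

\begin{proof}
(i) Where $\ph_0>0$, we have $\sum_{i\ge0}\dot\ph_i\beta_i(\ph)/\ph_i=\dot\ph_0/(2\ph_0)$. Therefore
\[
L(\ph,\dot\ph)=L(\ph,-\dot\ph)+\frac d{dt}V(\ph).
\]
It follows that
\begin{equation}\label{Vbound}
S(\ph)\ge V(\ph(t))-V(\ph(s))\qquad\text{if }s\le t\text{ and }V(\ph(s))<\infty ;
\end{equation}
if $\ph_0$ reaches zero after time $s$, stop just before it does to see that $S(\ph)=\infty$.

Conversely, let $y_0>0$ and let $R$ be large. The path $\ph_i(t)=t^2e^{-R/2}y_i$, $i\ge1$, $0\le t\le1$, has action $O(e^{-R/2})$, and so does its time reversal. Continue it by $\ph_i(1+t)=e^{(t-R)/2}y_i$ for $0\le t\le R$. On this part $L(\ph,-\dot\ph)=0$, so the action is at most $V(y)$.

(ii) Put $v_a=-\log(1-a)$ and fix a small $\gamma>0$. Since $\nabla$ is compact and Theorem~\ref{main} allows any convergent sequence of initial states, the estimates below are uniform in the initial state.

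From any state, follow the flow $\dot\ph=\beta(\ph)$ for a long time at no cost, then move to $e_0$, and then to a point with $y_1>a$ as in (i). This takes a fixed time and costs at most $v_a+\gamma$. So in each time interval of a fixed length, $Y_1$ exceeds $a$ with conditional probability at least $e^{-\theta(v_a+2\gamma)}$. This gives the upper bound on $\tau_a$.

For the lower bound, let $\ph$ be any path of finite action with $\ph_1(t)\ge a$ for some $t\in[R,R+1]$. If $\ph_0(s)\ge1-\gamma$ for some $s\le R$, then $S(\ph)\ge v_a+\log(1-\gamma)$ by \eqref{Vbound}. Otherwise
\[
S(\ph)\ge\frac12\int_0^R\Big(\dot\ph_0-\frac{1-\ph_0}2\Big)^2dt\ge\frac{(\gamma R/2-1)^2}{2R}>v_a
\]
for large $R$. By the Markov property, the probability that $Y_1$ reaches $a$ in any given unit interval after time $R$ is at most $e^{-\theta(v_a-2\gamma)}$ for large $\theta$. On $[0,R]$, the process converges to the unique zero of $I$, for which $\ph_1(t)=e^{-t/2}x_1<a$. A union bound completes the proof.
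\end{proof}

Thus the cheapest way to a rare configuration is for all of its alleles to emerge from the dust together and to grow at the same exponential rate. We turn to the case $b=0$.

\begin{theorem}\label{small}
Under the assumptions of Theorem~\ref{main} with $b=0$, the laws of $X(\ep T)$ satisfy an LDP on $\nabla$ with speed $\ep$ and rate function
\[
\frac{d(x,y)^2}{2T}+c\,\big(r(y)-r(x)\big)^+ ,
\]
where $d$ is given by \eqref{dist} and the second term is omitted if $c=0$.
\end{theorem}

\begin{proof}
Suppose $S(\ph)<\infty$. Approximating $\sqrt{\ph_i}$ by $\sqrt{\ph_i+\delta}$, we see that $\psi=(\sqrt{\ph_i})_{i\ge0}$ is an absolutely continuous path on the unit sphere of $\ell^2$, and that $S(\ph)=2\int_0^T\|\dot\psi\|_{\ell^2}^2dt$. So a path from $x$ to $y$ has action at least $d(x,y)^2/(2T)$. Equality holds along the great circle from $\sqrt x$ to $\sqrt y$. Its points are nonnegative combinations of $\sqrt x$ and $\sqrt y$. They are therefore ordered, and their richness is at most $\max(r(x),r(y))$. Apply the contraction principle.
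\end{proof}

For fixed parameters this is a small time LDP. If $\alpha,\theta\ge0$ tend to zero, take $\ep=-1/\log(\alpha+\theta)$, so that $c=1$. Starting from a single allele and letting $T\to\infty$, the rate function decreases to the energy ladder $r(y)-1$ of \cite{F09,FG}.

Selection is modelled by the generator $\LL+\ep^{-1}\Gamma(\Phi,\cdot)$ with $\Phi\in\mathcal A$, the law of the process being defined by the Girsanov transformation. The choice $\Phi=\sigma H_2/2$ gives the drift $\ep^{-1}\sigma x_i(x_i-H_2(x))$. This is homozygote advantage for $\sigma>0$ and overdominance for $\sigma<0$.

\begin{theorem}
Theorem~\ref{main} remains true with selection, if $\beta_i(x)$ is replaced by
\[
\beta_i(x)+x_i\Big(\partial_i\Phi(x)-\sum_{j\ge1}x_j\partial_j\Phi(x)\Big),\qquad i\ge0,\quad\text{where }\partial_0\Phi=0 .
\]
\end{theorem}

\begin{proof}
The density with respect to the neutral law is $\exp\{(\Lambda_\Phi(Y)+o(1))/\ep\}$, uniformly in the path, where
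\[
\Lambda_\Phi(\ph)=\Phi(\ph(T))-\Phi(\ph(0))-\int_0^T\Big(\sum_{i\ge1}\beta_i\,\partial_i\Phi+\frac12\Gamma(\Phi,\Phi)\Big)(\ph(t))\,dt .
\]
This functional is bounded and continuous on $\mathcal C$. So the LDP holds with rate function $I-\Lambda_\Phi$. Completing the square gives the stated form.
\end{proof}

\section{Small Time Asymptotics for the Transition Density}

In this section $0\le\alpha<1$ and $\theta>-\alpha$ are fixed. Define a continuous, strictly increasing function on $[0,\infty]$ by
\[
\Psi(A)=\begin{cases}-2(\arccos A)^2,&0\le A\le1,\\ \phantom{-}2(\operatorname{arccosh}A)^2,&1\le A\le\infty .\end{cases}
\]
The first lemma reduces the series \eqref{dens} to the growth rate of its coefficients. It is closely related to the LDP for Kingman's coalescent of Depperschmidt, Pfaffelhuber and Scheuringer \cite{DPS}. We prove the form that we need.

\begin{lemma}\label{death}
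Let $q_1=1$ and $q_n\ge0$. Let $A^*$ and $A_*$ be the upper and lower limits of $q_n^{1/2n}$. Then
\[
\limsup_{t\to0}t\log\EE\,q_{M_t}=\Psi(A^*),\qquad \liminf_{t\to0}t\log\EE\,q_{M_t}\ge\Psi(A_*).
\]
\end{lemma}

\begin{proof}
For $\kappa>-\lambda_{n+1}$ put $R_n(\kappa)=\EE e^{-\kappa T_n}=\prod_{j>n}\lambda_j/(\lambda_j+\kappa)$. Let $\EE^\kappa$ denote expectation when every rate $\lambda_j$ is replaced by $\lambda_j+\kappa$. Then
\begin{equation}\label{Mt}
\PP(M_t=n)=e^{\kappa t}R_n(\kappa)\,\EE^\kappa\big[e^{-(\lambda_n+\kappa)(t-T_n)};\,T_n\le t\big].
\end{equation}
Suppose that $tn\to\mu\ge0$ and $\kappa=u/(2t^2)$ with $u>-\mu^2$. Riemann sums give
\[
t\log R_n(\kappa)\to-G(\mu,u),\qquad \EE^\kappa\frac{T_n}t\to m(\mu,u),
\]
where
\[
G(\mu,u)=\int_\mu^\infty\log\Big(1+\frac u{v^2}\Big)dv,\qquad m(\mu,u)=\int_\mu^\infty\frac{2\,dv}{v^2+u}.
\]
The variance of $T_n/t$ under $\EE^\kappa$ is $O(t)$. For $0<A<\infty$ define
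\[
(\mu_A,u_A)=\begin{cases}(2\vartheta\cot\vartheta,\ 4\vartheta^2),&A=\cos\vartheta<1,\\ (2,0),&A=1,\\ (2\vartheta\coth\vartheta,\ -4\vartheta^2),&A=\cosh\vartheta>1 .\end{cases}
\]
Elementary integration shows that
\begin{equation}\label{saddle}
m(\mu_A,u_A)=1,\qquad G(\mu_A,u_A)=2\mu_A\log A+u_A,\qquad \Psi(A)=-u_A/2 .
\end{equation}

\emph{Lower bounds.} Let $tn\to\mu_A$, and take $u$ slightly larger than $u_A$, so that $m=m(\mu_A,u)<1$. The expectation in \eqref{Mt} is then at least
\[
\exp\{-((\mu_A^2+u)(1-m)/2+o(1))/t\}.
\]
Letting $u\downarrow u_A$ and using \eqref{saddle}, we obtain
\begin{equation}\label{loc}
\liminf t\log\big(A^{2n}\,\PP(M_t=n)\big)\ge\Psi(A).
\end{equation}
The same argument with $n=1$, $\mu=0$ and $u\downarrow\pi^2$ gives $\liminf t\log\PP(M_t=1)\ge-\pi^2/2=\Psi(0)$. For $0<A<A_*$, use \eqref{loc} with $n=\lfloor\mu_A/t\rfloor$. For $0<A<A^*$, use it with $t=\mu_A/n$, along those $n$ for which $q_n\ge A^{2n}$. This proves both lower bounds.

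\emph{Upper bound.} If $A>A^*$, then $q_n\le CA^{2n}$ for all $n$. So it suffices to show that $\limsup t\log\EE A^{2M_t}\le\Psi(A)$ for $A>0$. This is trivial for $A=1$.

Let $A<1$ and $\kappa=u_A/(2t^2)$. The expectations in \eqref{Mt} are the state probabilities of a death process, so their sum over $n$ is at most one. The ratio of consecutive terms of $A^{2n}R_n(\kappa)$ is $A^2(1+\kappa/\lambda_n)$, which decreases in $n$. Hence the largest term has $tn\to\mu_A$, and \eqref{saddle} gives the claim.

Let $A=\cosh\vartheta>1$ and $\tau=\tanh\vartheta$. For each $n$ take $\kappa=-\tau^2\lambda_n$. Then
\[
n^{-1}\log R_n(\kappa)\to-G(1,-\tau^2)=2\tau\vartheta-2\log A\qquad\text{as }n\to\infty .
\]
The expectation in \eqref{Mt} is at most one. Therefore
\[
A^{2n}\,\PP(M_t=n)\le\exp\{2\tau\vartheta n-\tau^2\lambda_nt+o(n)\},
\]
with $o(n)$ independent of $t$. The sum over $n$ is at most $\exp\{(2\vartheta^2+o(1))/t\}$.
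\end{proof}

Now fix $x,y\in\nabla$ and put
\[
s_i=\sqrt{x_iy_i},\qquad s=\sum_{i\ge1}s_i,\qquad B_n=\frac{D_n(x)D_n(y)}{\pi(1^n)} .
\]
Let $B^*$ and $B_*$ be the upper and lower limits of $B_n^{1/2n}$. The next lemma shows that the large blocks and the singletons of a sample contribute separately to $q_n=q_n(x,y)$, and that nothing else contributes.

\begin{lemma}\label{growth}
We have $\limsup q_n^{1/2n}=s+B^*$ and $\liminf q_n^{1/2n}\ge s+B_*$.
\end{lemma}

\begin{proof}
Throughout, $n\ge2$, and $C$ denotes constants that do not depend on $n$ or $\eta$. Let $\eta\vdash n$ have $K$ parts, and put $\nu_l=\eta_l-1$. Since $(\theta+1)_{n-1}\asymp n!\,n^{\theta-1}$, formula \eqref{EP} gives
\begin{equation}\label{piapprox}
n^{-C}\le\pi(\eta)\Big/\Big(g(\eta)\,\pi(1^K)\prod_{l}\frac{(1-\alpha)_{\nu_l}}{\eta_l!}\Big)\le n^C .
\end{equation}

\emph{Upper bound.} Assume $B^*<\infty$. There are $g(\eta)\,n!/(K!\prod\eta_l!)$ set partitions with block sizes $\eta$. For one of them to occur, the least elements of its blocks must lie in different blocks of the sample. This has probability $D_K(x)$. Each other individual must then copy the nonzero label of the least element of its block. As $(\nu_l)$ and $(x_l)$ are both decreasing, this has conditional probability at most $\prod_lx_l^{\nu_l}$. Hence
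\[
P_\eta(x)\le g(\eta)\frac{n!}{K!\prod\eta_l!}\,D_K(x)\prod_lx_l^{\nu_l}.
\]
Let $K'$ be the number of positive $\nu_l$. For $\nu\ge1$ we have $(\nu+1)!\,(1-\alpha)_\nu\ge(1-\alpha)\,\nu!^2$. Together with \eqref{piapprox}, this yields
\begin{equation}\label{term}
\frac{P_\eta(x)P_\eta(y)}{\pi(\eta)}\le n^C\frac{g(\eta)}{(1-\alpha)^{K'}}\,B_K\Big(\frac{n!}{K!\prod\nu_l!}\prod_ls_l^{\nu_l}\Big)^2 .
\end{equation}

An ordering of $\eta$ is determined by the positions of its $K'$ parts larger than one, and by a composition of $n-K$ into $K'$ parts. So, for $0<\delta<1$,
\[
g(\eta)\le\binom n{K'}^2\le(1+\delta)^{2n}\delta^{-2K'} .
\]
Let $\Lambda=\delta^{-1}(1-\alpha)^{-1/2}$, and choose $k$ with $\Lambda\sum_{l>k}s_l<\delta$. Put $\tilde s_l=s_l$ for $l\le k$ and $\tilde s_l=\Lambda s_l$ for $l>k$. Then
\[
\Lambda^{K'}\prod_ls_l^{\nu_l}\le\Lambda^k\prod_l\tilde s_l^{\,\nu_l},\qquad\sum_l\tilde s_l\le s+\delta .
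\]
Also $B_K\le C(B^*+\delta)^{2K}$. Sum \eqref{term} over $\eta$, bound the sum of squares by the square of the sum, and apply the multinomial theorem. We obtain
\[
q_n\le n^C(1+\delta)^{2n}(s+B^*+2\delta)^{2n},
\]
where $C$ depends on $\delta$. Let $n\to\infty$ and then $\delta\to0$.

\emph{Lower bounds.} Since $q_n\ge B_n$, we may assume $s>0$. Fix $k\ge1$ with $s_k>0$, and put $\bar s=s_1+\cdots+s_k$. Let $D_j'(x)$ be the probability that $j$ individuals lie in different blocks and that none has a label in $\{1,\ldots,k\}$. Among $j+k$ individuals in different blocks, at most $k$ have such labels. Hence
\[
D_{j+k}(x)\le\binom{j+k}kD_j'(x).
\]
Given $0\le j\le n$, choose $N_1,\ldots,N_k\ge0$ with sum $n-j$ such that
\[
\frac{(n-j)!}{\prod N_i!}\prod_{i\le k}s_i^{N_i}\ge\frac{\bar s^{\,n-j}}{(n+1)^k}.
\]
Let $\eta$ consist of the positive $N_i$ and $j$ further singletons. Then
\[
P_\eta(x)\ge\binom njD_j'(x)\frac{(n-j)!}{\prod N_i!}\prod_{i\le k}x_i^{N_i},
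\]
and likewise for $y$. Here $j\le K\le j+k$ and $g(\eta)\le K!/j!\le n^k$. So \eqref{piapprox} and Proposition~\ref{post} give $\pi(\eta)\le n^C\pi(1^{j+k})$. Therefore
\[
q_n\ge n^{-C}B_{j+k}\Big[\binom nj\bar s^{\,n-j}\Big]^2,\qquad 0\le j\le n .
\]
Since $B_k>0$, the choice $j=0$ gives $\liminf q_n^{1/2n}\ge\bar s$. Next let $0<B<\infty$ and $j=\lfloor nB/(B+\bar s)\rfloor$. As $n$ varies, $j$ takes every large integer value, and
\[
\binom njB^j\bar s^{\,n-j}=(B+\bar s)^ne^{o(n)} .
\]
The inequality $B_{j+k}\ge B^{2j}$ holds for infinitely many $j$ if $B<B^*$, and for all large $j$ if $B<B_*$. Letting $\bar s$ increase to $s$, we obtain both lower bounds.
\end{proof}

These two lemmas give the second main result.

\begin{theorem}\label{heat}
For all $x,y\in\nabla$,
\begin{equation}\label{general}
\limsup_{t\to0}t\log p(t,x,y)=\Psi(s+B^*),\qquad\liminf_{t\to0}t\log p(t,x,y)\ge\Psi(s+B_*).
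\end{equation}

{\rm(i)} If $\alpha>0$, then
\[
\lim_{t\to0}t\log p(t,x,y)=\Psi\Big(\sum_{i\ge1}\sqrt{x_iy_i}+\sqrt{x_0y_0/\alpha}\Big).
\]
This equals $-d(x,y)^2/2$ if and only if $x_0y_0=0$.

{\rm(ii)} If $\alpha=0$, then $(B^*)^2$ and $(B_*)^2$ are the upper and lower limits of
\[
\frac n{e\theta}\big(D_n(x)D_n(y)\big)^{1/n}.
\]
The formula $t\log p(t,x,y)\to-d(x,y)^2/2$ holds if and only if this sequence tends to zero.
\end{theorem}

\begin{proof}
The relations \eqref{general} follow from \eqref{dens} and Lemmas~\ref{death} and~\ref{growth}. Note that $-d(x,y)^2/2=\Psi(s+\sqrt{x_0y_0})$.

For $n\ge k$ we have
\[
x_0^n\le D_n(x)\le\binom nk\Big(x_0+\sum_{i>k}x_i\Big)^{n-k},
\]
so $D_n(x)^{1/n}\to x_0$. Also $\pi(1^n)=\prod_{i=1}^{n-1}(\theta+i\alpha)/(\theta+i)$. If $\alpha>0$, then $\pi(1^n)^{1/n}\to\alpha$. Hence $B^*=B_*=\sqrt{x_0y_0/\alpha}$, and (i) follows because $\Psi$ is strictly increasing and $\alpha<1$.

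If $\alpha=0$, then $\pi(1^n)^{1/n}\sim e\theta/n$, which identifies $B^*$ and $B_*$. When $x_0y_0>0$, both are infinite, and $t\log p(t,x,y)\to\infty$. When $x_0y_0=0$, we have $-d(x,y)^2/2=\Psi(s)$, and by \eqref{general} this is the limit exactly when $B^*=0$.
\end{proof}

\noindent{\bf Remark.} Let $\alpha=0$, $x_0=y_0=0$, $x_n\asymp n^{-a}$ and $y_n\asymp n^{-a'}$, with $a,a'>1$. For every $z>0$,
\[
n!\prod_{i\le n}x_i\le D_n(x)\le n!\,z^{-n}\prod_{i\ge1}(1+zx_i).
\]
Taking $z=n^a$ gives $D_n(x)^{1/n}\asymp n^{1-a}$. Hence Varadhan's formula holds if $a+a'>3$. If $a+a'=3$, then $t\log p(t,x,y)$ stays bounded, but its lower limit is strictly larger than $-d(x,y)^2/2$. If $a+a'<3$, it tends to $+\infty$. For $\alpha>0$ this transition is absent, since the formula holds at all points without dust.

\begin{thebibliography}{99}

\bibitem{BS} A. Bendikov and L. Saloff-Coste. On- and off-diagonal heat kernel behaviors on certain infinite dimensional local Dirichlet spaces. {\it Amer. J. Math.} 122 (2000), 1205--1263.

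\bibitem{DF98} D. A. Dawson and S. Feng. Large deviations for the Fleming-Viot process with neutral mutation and selection. {\it Stochastic Process. Appl.} 77 (1998), 207--232.

\bibitem{DF01} D. A. Dawson and S. Feng. Large deviations for the Fleming-Viot process with neutral mutation and selection, II. {\it Stochastic Process. Appl.} 92 (2001), 131--162.

\bibitem{DF06} D. A. Dawson and S. Feng. Asymptotic behavior of the Poisson-Dirichlet distribution for large mutation rate. {\it Ann. Appl. Probab.} 16 (2006), 562--582.

\bibitem{DZ} A. Dembo and O. Zeitouni. {\it Large Deviations Techniques and Applications}, 2nd ed. Springer, New York, 1998.

\bibitem{DPS} A. Depperschmidt, P. Pfaffelhuber and A. Scheuringer. Some large deviations in Kingman's coalescent. {\it Electron. Commun. Probab.} 20 (2015), no. 7.

\bibitem{Et} S. N. Ethier. Eigenstructure of the infinitely-many-neutral-alleles diffusion model. {\it J. Appl. Probab.} 29 (1992), 487--498.

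\bibitem{EK} S. N. Ethier and T. G. Kurtz. The infinitely-many-neutral-alleles diffusion model. {\it Adv. Appl. Probab.} 13 (1981), 429--452.

\bibitem{F07} S. Feng. Large deviations for Dirichlet processes and Poisson-Dirichlet distribution with two parameters. {\it Electron. J. Probab.} 12 (2007), 787--807.

\bibitem{F09} S. Feng. Poisson-Dirichlet distribution with small mutation rate. {\it Stochastic Process. Appl.} 119 (2009), 2082--2094.

\bibitem{FG} S. Feng and F. Gao. Asymptotic results for the two-parameter Poisson-Dirichlet distribution. {\it Stochastic Process. Appl.} 120 (2010), 1159--1177.

\bibitem{FS} S. Feng and W. Sun. Some diffusion processes associated with two parameter Poisson-Dirichlet distribution and Dirichlet process. {\it Probab. Theory Related Fields} 148 (2010), 501--525.

\bibitem{FS26} S. Feng and W. Sun. Dynamical models for the two-parameter Poisson-Dirichlet distribution and the Pitman-Yor process. arXiv:2606.08925 (2026).

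\bibitem{FSWX} S. Feng, W. Sun, F.-Y. Wang and F. Xu. Functional inequalities for the two-parameter extension of the infinitely-many-neutral-alleles diffusion. {\it J. Funct. Anal.} 260 (2011), 399--413.

\bibitem{FX} S. Feng and J. Xiong. Large deviations and quasi-potential of a Fleming-Viot process. {\it Electron. Commun. Probab.} 7 (2002), 13--25.

\bibitem{FRSW} N. Forman, D. Rizzolo, Q. Shi and M. Winkel. A two-parameter family of measure-valued diffusions with Poisson-Dirichlet stationary distributions. {\it Ann. Appl. Probab.} 32 (2022), 2211--2253.

\bibitem{GRSZ} R. C. Griffiths, M. Ruggiero, D. Span\`o and Y. Zhou. Dual process in the two-parameter Poisson-Dirichlet diffusion. {\it Stochastic Process. Appl.} 179 (2025), 104500.

\bibitem{HR} M. Hino and J. A. Ram\'\i rez. Small-time Gaussian behavior of symmetric diffusion semigroups. {\it Ann. Probab.} 31 (2003), 1254--1295.

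\bibitem{Pe} L. Petrov. Two-parameter family of infinite-dimensional diffusions on the Kingman simplex. {\it Funct. Anal. Appl.} 43 (2009), 279--296.

\bibitem{Pi95} J. Pitman. Exchangeable and partially exchangeable random partitions. {\it Probab. Theory Related Fields} 102 (1995), 145--158.

\bibitem{Pi96} J. Pitman. Some developments of the Blackwell-MacQueen urn scheme. In {\it Statistics, Probability and Game Theory}, IMS Lecture Notes Monogr. Ser. 30 (1996), 245--267.

\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson-Dirichlet distribution derived from a stable subordinator. {\it Ann. Probab.} 25 (1997), 855--900.

\bibitem{Sch} A. Schied. Geometric aspects of Fleming-Viot and Dawson-Watanabe processes. {\it Ann. Probab.} 25 (1997), 1160--1179.

\bibitem{Va} S. R. S. Varadhan. On the behavior of the fundamental solution of the heat equation with variable coefficients. {\it Comm. Pure Appl. Math.} 20 (1967), 431--455.

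\bibitem{XZ} K.-N. Xiang and T.-S. Zhang. Small time asymptotics for Fleming-Viot processes. {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 8 (2005), 605--630.

\bibitem{Zh} Y. Zhou. Ergodic inequality of a two-parameter infinitely-many-alleles diffusion model. {\it J. Appl. Probab.} 52 (2015), 238--246.

\end{thebibliography}
\end{document}
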